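\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[hmargin=1.08in,vmargin=1in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\per}{\operatorname{per}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\sD}{\mathsf D}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[The exponent of the permanent for bounded rank-width]
{The exponent of the permanent for matrices of bounded rank-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Anwar proved that the permanent of a matrix of bounded rank-width can be
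computed in polynomial time. We show that a decomposition of width
\(k\ge2\) gives time \(O(n^{\omega k/2+\eps})\) in characteristic zero
and \(O(p^{(\omega/2+\eps)k}n^2)\) in characteristic \(p\), where
\(\omega\) is the exponent of matrix multiplication. We then identify the
best possible dependence on \(k\), by reductions in both directions. Let
\(\gamma\le\omega/2\) be the optimal exponent for evaluating an arbitrary
sum of products along a branch decomposition. The optimal exponent of
\(n\) for the permanent is \(\gamma k+o(k)\) in characteristic zero, and
the optimal base is \(p^\gamma\) in odd characteristic \(p\). If
\(\gamma=\omega/2>1\), our algorithm in characteristic zero has exactly
the optimal exponent for every large \(k\).
\end{abstract}
\maketitle

\section{Introduction}

Throughout, \(\F\) is a fixed field and \(A=(a_{ij})\) is a matrix of
order \(n\) over \(\F\), with permanent
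\[
 \per A=\sum_{\sigma\in S_n}\prod_{i=1}^n a_{i,\sigma(i)} .
\]
By a tree on a finite set we mean a rooted binary tree whose leaves are
the elements of the set. A node is identified with the set of its leaves.
For a set \(I\) of indices put
\[
 w_A(I)=\rk A[I,I^c]+\rk A[I^c,I].
\]
The width of a tree on the indices is the largest value of \(w_A\) at a
node. The rank-width of \(A\) is the least width of such a tree.

Polynomial-time algorithms for the permanent were given by Barvinok
\cite{Barvinok} for bounded rank, and by Flarup and Lyaudet \cite{FL} for
bounded weighted clique-width. Anwar \cite[Theorems 3.1 and 3.2]{Anwar}
answered a question of Lyaudet by treating bounded rank-width. For width
\(k\), the count in that proof gives time \(n^{O(k^2)}\), and the bound
in characteristic \(p\) is \(p^{O(k)}n^{O(1)}\). A direct implementation
of the same recurrence in characteristic zero takes time \(n^{O(k)}\).
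However, each step forms a product which may have about \(n^{2k-2}\)
terms, or about \(p^{2k}\) terms in characteristic \(p\). Our purpose is
to find the true dependence on \(k\).

For graphs given by a clique-width expression with \(k\) labels,
Curticapean and Marx \cite{CM} count perfect matchings in
\(O(n^{k+1})\) operations. The number of labels can be exponential in
the rank-width of a graph, and for weighted matrices it is not bounded in
terms of the rank-width at all. Dorn \cite{Dorn} obtained the factor
\(\omega/2\) for dynamic programming on branch decompositions of graphs.
For the related problem of computing quantum amplitudes on a rank
decomposition over \(\F_2\), the recent algorithms in \cite{CGHLLP,KK}
take time \(4^k\), the square of the table size, up to polynomial
factors.

The lower bound in \cite{CM} assumes a counting form of the strong
exponential time hypothesis. Recent preprints \cite{Claude,OpenAIETH}
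refute the exponential time hypothesis. We therefore make no hardness
assumption. We prove instead that the permanent is equivalent, with
explicit exponents, to the general problem that dynamic programming on
branch decompositions solves.

There are three main results. Theorem~\ref{thm:zero} gives the exponent
\(\max\{k,E(k)\}\le\omega k/2\) in characteristic zero, where
\begin{equation}\label{eq:E}
 E(k)=k-1+(\omega-2)\left\lfloor\frac{k-1}2\right\rfloor .
\end{equation}
Theorem~\ref{thm:positive} gives the base \(p^{\omega/2}\) in
characteristic \(p\). Theorem~\ref{thm:optimal} gives the reductions in
both directions. The algorithms start from Anwar's recurrence and put
each step in a normal form consisting of matrix products and
convolutions. This is an analogue of the decomposition of tripartite
stabilizer states due to Bravyi, Fattal and Gottesman \cite{BFG}. In our
setting the transformations must also control the degrees of the
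polynomials, especially at the smaller child of a node.

\section{Preliminaries}\label{sec:prelim}

Time counts field operations, zero tests and the steps of a random access
machine, and includes reading the input. The notation \(\widetilde O\)
omits powers of \(\log n\). The exponent \(\omega\) is taken over \(\F\);
it depends only on the characteristic \cite[Chapter 15]{BCS}. We write
\(\theta\) for a fixed number greater than \(\omega\). The product of two
matrices of order \(N\) then has tensor rank and arithmetic cost
\(o(N^\theta)\).

Let \(d_1,d_2,d_3,d_0\ge0\) satisfy \(d_i+d_j+d_0\le d\) for
\(1\le i<j\le3\). Cutting into square blocks shows that \(N^{d_0}\)
products of an \(N^{d_1}\times N^{d_2}\) matrix by an
\(N^{d_2}\times N^{d_3}\) matrix take time
\begin{equation}\label{eq:blocks}
 O\bigl(N^{d+(\theta-2)\min(d_1,d_2,d_3)}\bigr),
 \qquad\text{where }\min(d_1,d_2,d_3)\le d/2 .
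\end{equation}
We also use that univariate multiplication, multipoint evaluation and
interpolation take linear time up to logarithmic factors
\cite[Chapters 8 and 10]{GG}.

\subsection{}

Each polynomial variable has a sign, positive or negative. A polynomial
or series is \emph{balanced} if each of its monomials has the same degree
in the positive variables as in the negative ones. In characteristic zero
let \(\cR\) be the ring of formal power series. In characteristic \(p\)
let \(\cR\) be the polynomial ring modulo the \(p\)th powers of the
variables; all polynomials are then read in \(\cR\), and all exponential
series stop at the power \(p-1\). Derivatives and linear substitutions
are defined on this quotient, and \(\ell^p=0\) in it for every linear
form \(\ell\).

For a balanced quadratic form \(q=\sum c_{uv}uv\) put
\(\exp q=\prod_{u,v}\sum_j(c_{uv}uv)^j/j!\). In either characteristic
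this is the unique \(F\in\cR\) with constant term one such that
\(\partial_uF=(\partial_uq)F\) for every variable \(u\). Uniqueness holds
because an element of \(\cR\) whose derivatives all vanish is constant.
It follows that \(\exp(q+q')=\exp q\exp q'\), that \(\exp\) commutes with
linear substitutions which preserve signs, and that
\(\exp(\ell\ell')=\sum_j(\ell\ell')^j/j!\) for linear forms of opposite
signs.

Let \(f(\partial)\) be the operator obtained from \(f\) by replacing each
variable \(u\) by \(\partial_u\), and put \(\sD_q=(\exp q)(\partial)\).
The product rule gives
\(f(\partial)(uF)=uf(\partial)F+(\partial_uf)(\partial)F\). Hence, for a
polynomial \(f\),
\begin{equation}\label{eq:adjoint}
 f(\partial)(F\exp q)\big|_0=(\sD_qf)(\partial)F\big|_0 .
\end{equation}

\subsection{}

We recall the recurrence of \cite[\S\S5.1--5.2]{Anwar}. At a node \(I\),
choose a basis among the rows of \(A[I,I^c]\) and a basis among the
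columns of \(A[I^c,I]\). Take a new positive variable for each chosen row
and a new negative variable for each chosen column. For \(i,j\in I\), let
\(R_{I,i}\) and \(C_{I,j}\) be the linear forms which express row \(i\)
and column \(j\) in these bases. Put
\[
 P_I=\sum_{\substack{S,T\subseteq I\\|S|=|T|}}\per A[S,T]
 \prod_{i\in I\setminus S}R_{I,i}\prod_{j\in I\setminus T}C_{I,j}.
\]
This is a balanced polynomial of degree at most \(2|I|\) in \(w_A(I)\)
variables. At the root it equals \(\per A\).

Let \(U,V\) be the children of \(I\). Let \(q_I\) be the sum of
\(a_{ij}uv\), where \(u\) belongs to a chosen row \(i\) of one child and
\(v\) to a chosen column \(j\) of the other. Let \(\rho_I\) substitute
\(R_{I,i}\) or \(C_{I,j}\) for the variable of a chosen row \(i\) or
column \(j\) of a child. Then, in \(\cR\),
\begin{equation}\label{eq:recurrence}
 P_I=\rho_I\,\sD_{q_I}(P_UP_V).
\end{equation}
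Here \(\sD_{q_I}\) inserts the matching edges between \(U\) and \(V\), and
\(\rho_I\) rewrites the factors that remain. We call one application of
\eqref{eq:recurrence} a \emph{merge}. The bases at \(I\) can be chosen
from those of the children, so all \(q_I\) and \(\rho_I\) are found in
time \(O(k^2n^2)\) for a tree of width \(k\ge1\).

\subsection{}

A \emph{network} consists of variables with finite domains and of
factors. A factor is an \(\F\)-valued function of some of the variables,
given by its table, and every variable occurs in a factor. The
\emph{value} of the network is the sum, over all assignments, of the
product of the factors. Its \emph{size} \(s\ge2\) is the length of its
description, with a field element counted as one symbol. Contraction of
tensor networks and weighted counting of satisfying assignments are
special cases.

For a set \(I\) of factors, let \(\partial I\) be the set of variables
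which occur both inside and outside \(I\). The width of a tree on the
factors is the maximum, over its nodes, of \(\log_2\) of the number of
assignments to \(\partial I\). Define
\[
 \gamma=\inf\{c\ge0:\text{a network with a tree of width \(w\) can be
 evaluated in time }2^{cw}s^{O(1)}\}.
\]

Let \(F_I\) be the product of the factors in \(I\), summed over those of
their variables which are not in \(\partial I\). If \(U,V\) are the
children of \(I\), a variable in one of
\(\partial U,\partial V,\partial I\) lies in at least two of them. Thus
\begin{equation}\label{eq:network}
 F_I(\mathbf a,\mathbf c,\mathbf g)
 =\sum_{\mathbf b}F_U(\mathbf a,\mathbf b,\mathbf g)\,
                  F_V(\mathbf b,\mathbf c,\mathbf g),
\end{equation}
where \(\mathbf g\) lists the variables lying in all three. By
\eqref{eq:blocks}, \(\gamma\le\omega/2\). This is the argument of
\cite{Dorn}.

\section{Main results}

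\subsection{}

The first theorem gives the algorithm in characteristic zero, with
\(E(k)\) as in \eqref{eq:E}.

\begin{theorem}\label{thm:zero}
Let \(\F\) have characteristic zero, and fix \(k\ge2\) and \(\eps>0\).
From \(A\) and a tree of width at most \(k\), one can compute \(\per A\)
in time
\[
 O\bigl(n^{\max\{k,E(k)\}+\eps}\bigr),
\]
and hence in time \(O(n^{\omega k/2+\eps})\). For \(k\ge9\) the same
bound holds from \(A\) alone, if its rank-width is at most \(k\). For
rational entries the bit complexity is larger by a polynomial in the
input length whose degree does not depend on \(k\).
\end{theorem}

With the bound \(\omega\le9/4\) of the preprint \cite{OpenAIomega}, the
exponent is \(k\) for \(k\le10\), and is at most \(9(k-1)/8\) for
\(k\ge9\).

\subsection{}

In positive characteristic the width may grow with \(n\).

\begin{theorem}\label{thm:positive}
Let \(\F\) have characteristic \(p>0\), and fix \(\eps>0\). From \(A\)
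and a tree of width at most \(k\), where \(k\ge1\), one can compute
\(\per A\) in time \(O(p^{(\omega/2+\eps)k}n+k^2n^2)\).
\end{theorem}

If no tree is supplied, finding one adds \(2^{O(k^2)}n^{O(1)}\) to this
bound \cite{KO}.

\subsection{}

In characteristic zero, let \(\kappa(k)\) be the infimum of the numbers
\(c\) such that \(\per A\) can be computed in time \(O(n^c)\) from \(A\)
and a tree of width at most \(k\). In characteristic \(p\), let \(B\) be
the infimum of the numbers \(c\ge1\) such that one algorithm does this
for all \(k\) in time \(c^kn^{O(1)}\). Characteristic two is exceptional,
since the permanent is then the determinant.

\begin{theorem}\label{thm:optimal}
\leavevmode
\begin{enumerate}
\item In characteristic zero,
\(\lim_{k\to\infty}\kappa(k)/k=\gamma\). Moreover,
\[
 \kappa(k)\ge\frac{2\gamma}{\omega}\,E(k)\qquad(k\ge52).
\]
\item In odd characteristic \(p\), we have \(B=p^\gamma\).
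\end{enumerate}
\end{theorem}

This says exactly when the two algorithms can be improved.

\begin{corollary}\label{cor:exact}
In odd characteristic \(p\), the base \(p^{\omega/2}\) is optimal if and
only if \(\gamma=\omega/2\). In characteristic zero,
\(\kappa(k)\ge E(k)\) for all large \(k\) if and only if
\(\gamma=\omega/2\). In that case, for all large \(k\),
\[
 \kappa(k)=E(k)\quad\text{if }\omega>2,\qquad
 k-1\le\kappa(k)\le k\quad\text{if }\omega=2 .
\]
\end{corollary}

We do not determine \(\gamma\). Even \(\gamma>0\) would be a
superpolynomial lower bound for the permanent. A 3-CNF formula with a
path decomposition of width \(w\) gives a network of width at most
\(w+1\). So \(\gamma\ge1\) unless its satisfying assignments can be
counted in \(\F\) in time \((2-\eps)^ws^{O(1)}\) for some \(\eps>0\). The
impossibility of this is a counting analogue of the hypothesis of Lampis
\cite{Lampis}.

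\section{Applications to structured matrices}

When the ranks are bounded along an ordering, every merge has a leaf as a
child, and fast matrix multiplication plays no role. The first statement
below lowers by one the exponent \(r_1+r_2+1\) of
\cite[Theorem 3.4]{Anwar}, where the lower exponent was obtained for
\(r_1=r_2=1\). The second gives an explicit exponent in
\cite[Corollary 4.3]{Anwar}.

\begin{corollary}\label{cor:structured}
Let \(\F\) have characteristic zero, and fix \(\eps>0\) and the integers
\(r_1,r_2,t\) below.
\begin{enumerate}
\item Suppose \(\rk A[I,I^c]\le r_1\) and \(\rk A[I^c,I]\le r_2\) for
every \(I=\{1,\ldots,i\}\), where \(r_1+r_2\ge2\). Then \(\per A\) can be
computed in time \(O(n^{r_1+r_2+\eps})\).
\item Suppose \(A\) is invertible, and the support graph of \(A^{-1}\) is
given with a tree decomposition whose bags have size at most \(t\). Then
\(\per A\) can be computed from \(A\) in time \(O(n^{\omega t+\eps})\).
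\end{enumerate}
\end{corollary}

\section{Proofs}

\subsection{A normal form for the merge}\label{sec:normal}

The characteristic is arbitrary in this subsection. Let \(X,Y,Z\) be
disjoint sets of at most \(k\) variables each, called the \emph{parts}. A
balanced quadratic form \(q\) is \emph{tripartite} if each of its
monomials meets two different parts. For polynomials \(f\) in \(X\) and
\(g\) in \(Y\) define
\[
 \mu_q(f,g)=f(\partial)g(\partial)\exp q\,\big|_{X=Y=0}.
\]
In a monomial of \(\exp q\), the degree in any part is at most the sum of
the degrees in the other two. Thus \(\mu_q(f,g)\) is a polynomial in
\(Z\) of degree at most \(\deg f+\deg g\). Its terms of degree at most
\(D\) depend only on the terms of \(g\) of degree at most \(D+\deg f\),
and the same holds with \(f,g\) interchanged. We may therefore let one
argument be a series. If \(f,g\) are balanced, so is \(\mu_q(f,g)\).

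Let \(M(q,a,D)\) be the task of finding the terms of degree at most \(D\)
in \(\mu_q(f,g)\), for balanced \(f,g\) of degrees at most \(a,D\),
respectively. Consider a merge with \(|U|\le|V|\). Let \(X,Y,Z\) be the
variables at \(U,V,I\), with the signs in \(Z\) reversed, and put
\(q=q_I+\sum_{u\in X\cup Y}u\rho_I(u)\). For \(u\in X\cup Y\), the
operator \(\partial_u\) multiplies \(\exp(q-q_I)\) by \(\rho_I(u)\). So
\eqref{eq:adjoint} and \eqref{eq:recurrence} give
\(P_I=\mu_q(P_U,P_V)\), and the merge is an instance of
\(M(q,2|U|,2n)\).

The \emph{elementary operators} on balanced polynomials are the scaling
of a variable, the substitution \(u\mapsto u+cv\) for variables of the
same sign, the operator \(\sD_{cuv}\), truncation at a total degree, and
truncated multiplication by \(\exp(cuv)\). We use two moves on tripartite
forms.

A \emph{linear move} replaces \(q\) by \(q'\), where \(q=\sigma q'\) for
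an invertible sign-preserving substitution \(\sigma\) in one part. If the
part is \(Z\), then \(\mu_q=\sigma\mu_{q'}\). Otherwise, by the chain
rule, \(\mu_q\) is obtained from \(\mu_{q'}\) by applying the transposed
substitution to one argument.

A \emph{twist} is given by \(c\in\F\) and two variables \(u,v\) of
opposite signs in the same part. Put
\(\tilde q=q+c(\partial_uq)(\partial_vq)\). Let \(q_X,q_Y,q_Z\) collect
the monomials of \(\tilde q\) lying within a single part, and replace
\(q\) by \(q'=\tilde q-q_X-q_Y-q_Z\). The forms \(\partial_uq\) and
\(\partial_vq\) involve only the other two parts. Hence
\((\partial_u\partial_v)^j\exp\tilde q
=(\partial_uq)^j(\partial_vq)^j\exp\tilde q\), and so
\(\sD_{-cuv}\exp\tilde q=\exp q\). With \eqref{eq:adjoint} this gives
\begin{equation}\label{eq:twist}
 \mu_q(f,g)=
 \begin{cases}
 \sD_{-cuv}\,\mu_{q'}(\sD_{q_X}f,\ \sD_{q_Y}g),&u,v\in Z,\\
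 \exp(q_Z)\,\mu_{q'}(\sD_{q_X}f,\ \exp(-cuv)g),&u,v\in Y,\\
 \exp(q_Z)\,\mu_{q'}(\exp(-cuv)f,\ \sD_{q_Y}g),&u,v\in X.
 \end{cases}
\end{equation}
By the degree bounds above, a linear move or a twist in \(Y\) or \(Z\)
reduces \(M(q,a,D)\) to \(M(q',a,D+a)\) by \(O(k^2)\) elementary
operators. These moves leave \(a\) unchanged.

\begin{lemma}\label{lem:normal}
By \(O(k^2)\) linear moves and twists in \(Y\) or \(Z\), found in time
\(k^{O(1)}\), every tripartite form can be changed into a sum of terms in
disjoint sets of variables, each of one of the shapes
\[
 uv,\qquad u(v+v'),\qquad xy+yz+zx'.
\]
In the second shape the three variables lie in different parts. In the
third, \(x,x'\in X\), \(y\in Y\) and \(z\in Z\).
\end{lemma}

\begin{proof}
Linear moves in \(Y\) and \(Z\) bring the form to
\[
 q=\sum_i u_iv_i+\sum_{x\in X}x\ell_x .
\]
Here the \(u_i\) are distinct positive variables, the \(v_i\) are
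distinct negative variables, and each pair has one member in \(Y\) and
one in \(Z\). Call the other variables of \(Y\cup Z\) free. Each
\(\ell_x\) is a linear form in variables of a single sign. The following
operations on the \(\ell_x\) can be performed without changing
\(\sum u_iv_i\).

(a) The forms of one sign may be replaced by invertible linear
combinations, by a linear move in \(X\). The free variables of one sign
in one part may also be changed linearly.

(b) For a positive free variable \(u\), we may substitute
\(u\mapsto u+cu_i\). If \(u\) is in the part of \(u_i\), this is a linear
move. Otherwise twist at \(u,v_i\). The forms \(\partial_uq\) and
\(\partial_{v_i}q-u_i\) involve only \(X\), so the twist adds
\(cu_i\sum_x x\,\partial_u\ell_x\) to \(q\), as required. The same holds
for a negative free variable and \(v_i\).

(c) Put \(\bar v_i=v_i\) if \(u_i\in Y\), and \(\bar v_i=-v_i\)
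otherwise. For \(i\ne j\) we may substitute \(u_i\mapsto u_i+cu_j\) and
\(\bar v_j\mapsto\bar v_j-c\bar v_i\) together. If \(u_i,u_j\) are in the
same part, this is a pair of linear moves. Otherwise twist at
\(u_i,v_j\). The variables \(v_i,u_j\) then share a part, so the twist
adds
\[
 c\sum_x x\bigl(u_j\,\partial_{u_i}\ell_x+v_i\,\partial_{v_j}\ell_x\bigr).
\]
This substitutes \(u_i+cu_j\) for \(u_i\) and \(v_j+cv_i\) for \(v_j\),
which is again the stated operation. We may also scale \(u_i\) and
\(v_i\) by inverse factors. Regard \((u_i)\) and \((\bar v_i)\) as dual
bases. These operations generate every invertible map on the span of the
\(u_i\), accompanied by the dual action on the span of the \(\bar v_i\).

Fix a sign. Let \(S\) be the span of the free components of the forms of
this sign. Choose a basis of \(S\) which contains bases of its
intersections with the span of \(Y\) and with the span of \(Z\). The
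nonzero \(Y\)-components of the basis vectors are independent, and so are
the nonzero \(Z\)-components. By (a), we may therefore assume that each
nonzero free component is \(y\), \(z\) or \(y+z\), with no variable used
twice. By (b), we remove all \(u_i,v_i\) from the forms with a nonzero
free component. Do this for both signs.

The remaining forms span a subspace \(S^+\) of the span of the \(u_i\),
and a subspace \(S^-\) of its dual. The former span has a basis
containing bases of \(S^+\) and of the annihilator of \(S^-\). By (c),
make it the basis \((u_i)\). Both \(S^+\) and \(S^-\) are now coordinate
subspaces. By (a), the remaining nonzero forms become distinct variables
\(u_i\) or \(v_i\). The resulting terms have the stated shapes. Gaussian
elimination finds all the steps and gives the bound on their number.
\end{proof}

The merge has now been reduced to \(M(q,a,D)\), with \(q\) in this form,
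\(a=2|U|\) and \(D=O(k^2n)\). For each term \(xy+yz+zx'\), twist at
\(x,x'\) with \(c=-1\). This deletes \(yz\) and replaces \(f\) by
\(\exp(xx')f\), which we truncate at degree \(2D\).

Only the first two shapes remain. The exponent vectors \(\lambda\)
occurring in \(\exp q\) are those in the rational subspace \(\Lambda\)
defined by
\[
 \lambda_u=\lambda_v\ \text{ for a term }uv,\qquad
 \lambda_u=\lambda_v+\lambda_{v'}\ \text{ for a term }u(v+v'),
\]
and \(\lambda_u=0\) for a variable in no term. The two shapes contribute
\(1/\lambda_v!\) and \(1/(\lambda_v!\lambda_{v'}!)\) to the coefficient.
Write \(\lambda=(\xi,\eta,\zeta)\) according to the parts. After the
inputs and the output have been scaled by factorials of single
coordinates, it remains to compute
\begin{equation}\label{eq:convolution}
 H(\zeta)=\sum_{\xi,\eta:\ (\xi,\eta,\zeta)\in\Lambda}F(\xi)G(\eta).
\end{equation}
The whole reduction uses \(k^{O(1)}\) elementary operators. In
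\(\Lambda\), any two of \(\xi,\eta,\zeta\) determine the third. In a
nonzero term of \eqref{eq:convolution},
\begin{equation}\label{eq:band}
 \xi_x=\eta_y\quad\text{and}\quad|\xi_x-\xi_{x'}|\le a
 \quad\text{for each former term }xy+yz+zx',
\end{equation}
and all other coordinates of \(\xi\) are at most \(a\).

\subsection{Proof of Theorem~\ref{thm:zero}}

Put \(\delta=(\theta-2)\lfloor(k-1)/2\rfloor\).

\begin{lemma}\label{lem:lattice}
Let \(\Lambda\) be a fixed rational subspace of triples
\((\xi,\eta,\zeta)\) in which any two components determine the third.
Suppose each of its three projections has dimension at most \(k-1\). If
\(F,G\) are supported on the integer points of cubes of side \(O(a)\),
where \(a\le2n\), then \eqref{eq:convolution} can be computed for all
integer \(\zeta\) in time \(\widetilde O(a^{k-1+\delta})\).
\end{lemma}

\begin{proof}
Let \(K_1,K_2,K_3\subseteq\Lambda\) be the kernels of the three
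projections. Any two meet only in zero. Write a basis of
\(K_3\cap(K_1+K_2)\) as \((b_i-b_i')\), with \(b_i\in K_1\) and
\(b_i'\in K_2\). Each of the lists \((b_i)\) and \((b_i')\) is
independent. Complete \((b_i)\), \((b_i')\) and \((b_i-b_i')\) to bases
of \(K_1,K_2,K_3\) by lists \(B_1,B_2,B_3\). The five lists
\(B_1,B_2,B_3,(b_i),(b_i')\) are jointly independent. Complete them to a
basis of \(\Lambda\), and call the coordinate vectors
\(\alpha_1,\alpha_2,\alpha_3,\beta,\beta',\tau\). Dividing the basis by
an integer, we may assume that the integer points of \(\Lambda\) have
integer coordinates.

The components \(\xi,\eta,\zeta\) are the classes of a point modulo
\(K_1,K_2,K_3\). Extend \(F,G\) by zero to nonintegral points. In the new
coordinates, \eqref{eq:convolution} is the sum over integer vectors
\[
 H(\alpha_1,\alpha_2,\beta'',\tau)=\sum_{\alpha_3}\
 \sum_{\beta+\beta'=\beta''}
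 F(\alpha_2,\alpha_3,\beta',\tau)\,G(\alpha_1,\alpha_3,\beta,\tau).
\]
Each coordinate ranges over an interval of length \(O(a)\). For fixed
\(\tau\), this is a product of two matrices whose entries are polynomials
with exponents \(\beta'\) and \(\beta\). Let \(d_i=|B_i|\), and let
\(d_0\) be the total length of \(\beta\) and \(\tau\). The hypothesis on
the projections says that \(d_i+d_j+d_0\le k-1\). Evaluation and
interpolation on a grid cost \(\widetilde O(a^{k-1})\) and leave
\(O(a^{d_0})\) matrix products over \(\F\). Now apply \eqref{eq:blocks},
noting that the \(d_i\) are integers.
\end{proof}

Consider one merge. A balanced polynomial of degree \(O(n)\) in at most
\(k\) variables has \(O(n^{k-1})\) coefficients. An elementary operator
involving \(u,v\) acts separately on each line of exponent vectors on
which only \(\lambda_u,\lambda_v\) vary, with constant sum in the case of
a substitution and constant difference otherwise. On such a line it is a
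Toeplitz matrix, up to scaling by factorials. So each elementary operator
takes time \(\widetilde O(n^{k-1})\).

The three arrays in \eqref{eq:convolution} are supported on balanced
exponent vectors. Add these three linear conditions to \(\Lambda\). Each
projection then has dimension at most \(k-1\). For fixed \(k\) only
finitely many subspaces arise. Divide the range of \(\eta\) into cubes of
side \(a\). Only \(O((n/a)^{k-1})\) of them contain a balanced vector. By
\eqref{eq:band}, the values of \(\xi\) which contribute together with one
such cube lie in a cube of side \(O(a)\). Apply Lemma~\ref{lem:lattice}
to each pair of cubes and add the results. The merge takes time
\begin{equation}\label{eq:mergecost}
 \widetilde O\bigl(n^{k-1}|U|^{\delta}\bigr).
\end{equation}

An index belongs to the smaller child at most \(\log_2n\) times. Summing
over the merges therefore gives \(\sum|U|\le n\log_2n\) and
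\(\sum|U|^\delta\le n^{\max\{1,\delta\}}\log_2n\). Taking \(\theta\)
close to \(\omega\) proves the bound. Both \(k\) and \(E(k)\) are at most
\(\omega k/2\).

The function \(w_A\) is symmetric and submodular, and vanishes on the
empty set \cite[\S5.1]{Anwar}. For such a function, Korhonen and Oum
\cite[Theorem 1.1]{KO} find a tree of width at most \(k\), if there is
one, in \(2^{O(k^2)}n^6\log n\) times the cost of one evaluation. A rank
can be computed in time \(O(n^{2.81})\), so this adds \(O(n^9)\).

For rational entries, clear denominators and work modulo primes. The cut
ranks cannot increase. Apart from pivots and the constants of a fixed
rational algorithm for matrix multiplication, we have divided only by
products of integers of size \(O(n)\). Since Section~\ref{sec:normal} holds in
every characteristic, the algorithm is valid modulo every prime larger
than a suitable constant times \(n\). The bit length of the permanent is
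bounded by a fixed polynomial in the input length, so Chinese remaindering
gives the last assertion. \qed

\subsection{Proof of Theorem~\ref{thm:positive}}\label{sec:positive}

We evaluate \eqref{eq:convolution} in a second way, which will also be
needed in characteristic zero. Put \(N=p\) in characteristic \(p\), and
\(N=2D+1\) otherwise. All exponents are less than \(N\), and
\(0,\ldots,N-1\) are distinct in \(\F\). Let \(L_{t,l}\) be the
coefficient of \(T^l\) in the Lagrange polynomial which is one at \(t\)
and zero at the other nodes. For \(0\le i,j,l<N\) put
\[
 \psi(i,j,l)=\sum_{t=0}^{N-1}t^i\,t^j\,L_{t,l},\qquad 0^0=1 .
\]
This is the coefficient of \(T^l\) in the remainder of \(T^{i+j}\) modulo
\(\prod_t(T-t)\). It is zero if \(l>i+j\) and one if \(l=i+j\). With
products and sums taken over the terms \(u(v+v')\), it follows that
\begin{equation}\label{eq:diagonal}
 \prod\ind_{\lambda_u=\lambda_v+\lambda_{v'}}
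 =\ind_{\Delta=0}\prod\psi(\lambda_v,\lambda_{v'},\lambda_u),
 \qquad \Delta=\sum(\lambda_v+\lambda_{v'}-\lambda_u).
\end{equation}

Write the integer \(\Delta\) as
\(\Delta_X(\xi)+\Delta_Y(\eta)+\Delta_Z(\zeta)\), and proceed as follows.
Keep only the exponent zero for variables in no term. Give the two input
arrays the extra indices \(\Delta_X\) and \(\Delta_Y\), formed by adding
one coordinate at a time. In each input, replace the exponent belonging
to a term \(u(v+v')\) by an index \(t\), using the corresponding factor
in the definition of \(\psi\). For each value of \(\Delta_X,\Delta_Y\)
and of the indices \(t\), the terms \(uv\) now prescribe one matrix
product. In the result, change the indices \(t\) back to exponents using
the third factor. Finally form \(\Delta_Z\) and sum the entries with
\(\Delta=0\). By \eqref{eq:diagonal}, this gives \(H\).

Let \(d_0\) be the number of terms \(u(v+v')\), and let \(d_1,d_2,d_3\)
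count the terms \(uv\) between the three pairs of parts. Then
\(d_i+d_j+d_0\le k\). By \eqref{eq:blocks}, the matrix products take time
\((kN)^{O(1)}N^{\theta k/2}\). The rest of the merge takes time
\((kN)^{O(1)}N^k\). For \(N=p\) and \(\theta<\omega+2\eps\), the total is
\(O(p^{(\omega/2+\eps)k})\). There are \(n-1\) merges, and their data
cost \(O(k^2n^2)\). \qed

\subsection{Proof of Theorem~\ref{thm:optimal}}

\subsubsection{The upper bounds}

Consider the computation of Sections~\ref{sec:normal}
and~\ref{sec:positive}, and now let \(N\) be its largest value over the
merges. Thus \(N=p\) or \(N=O(k^2n)\). Every array has at most \(k\)
indices with at most \(N\) values, and a bounded number of counters with
\(O(kN)\) values. A truncation is performed by adding the exponents into
a counter. Every step other than the matrix products is then a linear map
involving a bounded number of indices. Make this map a factor, whose
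variables are the old and new values of these indices. The matrix
products only identify indices of two arrays and sum over some of them.
They are expressed by using the same variables on both sides.

We obtain a network of size \(n(kN)^{O(1)}\) with value \(\per A\). The
order of the computation gives a tree on its factors. At each node, the
boundary variables belong to one factor or index one array. The width is
therefore at most \(k\log_2N+O(\log kN)\). For every \(\eps>0\), the
permanent can thus be computed in time
\(N^{(\gamma+\eps)k}(nkN)^{O(1)}\), where the last exponent does not
depend on \(k\). We may assume \(k\le n\). This proves
\(\limsup\kappa(k)/k\le\gamma\) and \(B\le p^\gamma\). Since
\(E(k)/k\to\omega/2\), it remains to prove the two lower bounds.

\subsubsection{From networks to matrix formulas}\label{sec:formulas}

Regard a matrix of order \(2^h\) as an array indexed by \(2h\) bits. A
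\emph{gate} is a linear map on such arrays which acts on some of the bit
positions by a given matrix, and as the identity on the others. A
\emph{formula} is a rooted tree with matrix products at its binary nodes
and gates at its unary nodes. Each leaf holds the array which is one at
the zero index and zero elsewhere. The value of the formula is the entry
of the result at the zero index. We can increase \(h\) at will by adding
unused positions.

\begin{lemma}\label{lem:formula}
Fix \(\eps>0\). A network of size \(s\) with a tree of width \(w\) can be
changed, in time \(s^{O(1)}\), into a formula with the same value, in
which \(2h\le(1+\eps)w+O(\log s)\) and every gate acts on \(O(\log s)\)
positions.
\end{lemma}

\begin{proof}
Gates can exchange two positions. On \(O(\log s)\) positions they can
also recode the index, discard entries and sum entries. We store a
function of some network variables by dividing the variables into groups
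and writing the joint value of each group in binary. Unused positions
hold zero, and entries whose index encodes no assignment are zero.

Fix a small \(\eps'>0\). Form groups greedily, closing a group once it
has at least \(2^{1/\eps'}\) joint values. A subset of \(\partial I\) is
then divided into at most \(\eps'w+1\) groups of \(O(\log s)\) bits, and
each group wastes less than one bit. To pass from one grouping to
another, move the variables one at a time from the old groups to the new
ones. Throughout, \(w+O(\eps'w+\log s)\) positions suffice. At a leaf
\(I\), one gate creates \(F_I\), stored as a single group.

To carry out \eqref{eq:network}, group
\(\mathbf a,\mathbf b,\mathbf c,\mathbf g\) separately. The common
variables are handled by the quadratic device of Strassen
\cite{Strassen}. Encode a group of \(\mathbf g\) with \(J\) joint values
by a pair of nonnegative integers below \(\lceil\sqrt J\rceil\). This
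encodes \(\mathbf g\) by two integer vectors \(\xi,\eta\). Place
\[
 \begin{aligned}
 F_U(\mathbf a,\mathbf b,\mathbf g)&\ \text{ in row }(\mathbf a,\xi,t)
   \text{ and column }(\mathbf b,\xi+\eta),& t&=\|\eta\|^2,\\
 F_V(\mathbf b,\mathbf c,\mathbf g')&\ \text{ in row }
   (\mathbf b,\xi'+\eta')\text{ and column }(\mathbf c,\eta',t'),
   & t'&=\|\eta'\|^2-2\eta'\cdot(\xi'+\eta').
 \end{aligned}
\]
Each term of the matrix product has \(\xi+\eta=\xi'+\eta'\), and hence
\(t+t'+2\xi\cdot\eta'=\|\eta-\eta'\|^2\). The left side is determined by
the row and column of the product, and it vanishes exactly when
\(\mathbf g=\mathbf g'\). Keeping these entries and summing over \(t,t'\)
gives \(F_I\). The inner products have \(O(\log s)\) bits and are
accumulated one group at a time.

Let \(h_1,h_2,h_3\) be the numbers of row, inner and column bits in this
product. Each sum of two of them is at most \(w+O(\eps'w+\log s)\). Take
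\(2h\) at least this large, with \(\eps'\) small in terms of \(\eps\). If
\(h_1=h+j\) with \(j>0\), then \(h_2,h_3\le h-j\). Move \(j\) row bits of
the left factor to its column index, and take the tensor product of the
right factor with the identity of order \(2^j\). The case \(h_3>h\) is
symmetric. If \(h_2=h+j\) with \(j>0\), move \(j\) inner bits to the row
index of the left factor and to the column index of the right factor.
After multiplying, sum the entries at which the two copies agree. Gates
on two positions suffice for these changes, and all matrices now have
order at most \(2^h\).
\end{proof}

Suppose \(h=mb\), and divide the row positions and the column positions
each into \(m\) blocks of \(b\) bits. Add an edge above the root. The
value of the formula is a sum over assignments of an index to every edge,
with index zero at the leaves and above the root. A block has the same
value on both sides of a gate which does not touch it. At a product, each
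block on one of the three edges equals one block on another, by the rule
for multiplying matrices. These equalities join the blocks into
\emph{wires}. A wire follows a path in the tree, and each edge carries
\(2m\) wires.

Introduce a \emph{piece} for each gate, and one for each end of a wire at
a leaf or at the root. The table of a piece is the matrix of the gate on
the blocks that it touches, or the indicator of zero, respectively. The
value of the formula is the sum, over the values of the wires, of the
product of the tables. Attach the pieces as leaves at their places in the
formula. This gives a tree on the pieces in which every cut either
isolates one piece or is crossed by at most \(2m\) wires.

\subsubsection{Weights on principal submatrices}

The next lemma uses Valiant's gadget method \cite{Valiant}, in the form
of a coupling of two arcs; see \cite[Chapter 2]{Burgisser}.

\begin{lemma}\label{lem:gadget}
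Suppose \(\operatorname{char}\F\ne2\). Let the indices of a square matrix
\(W\) be divided into \(N\) cells of size at most \(d\). For each cell
\(C\), let \(\phi_C\) be an \(\F\)-valued function on its subsets.
Suppose a tree on the cells is given, with \(w_W\le k\) at every node.
Then one can construct a matrix of order \(O(Nd2^d)\), and a tree of
width at most \(\max\{k,10d+2\}\), such that the permanent is
\[
 \sum_S\per W[S,S]\prod_C\phi_C(S\cap C).
\]
\end{lemma}

\begin{proof}
We use weighted directed graphs with parallel arcs. The permanent of the
matrix of total arc weights is the sum of the weights of the cycle
covers. To \emph{couple} two arcs, subdivide them by new vertices
\(u,u'\), keeping each weight on one half. Add a vertex \(u''\), and join
\(u,u',u''\) by arcs with the matrix of weights
\[
 \begin{pmatrix}-1&1/2&1\\-1&1/2&1\\1&-1/2&1\end{pmatrix}.
\]
A cover uses equally many arcs into and out of these three vertices. If
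it uses none, the internal weight is the permanent of this matrix, which
is one. If it uses two, the weight is the last diagonal entry, also one.
If it uses one, we delete one of the first two rows and one of the first
two columns, and the remaining permanent is zero. So coupling keeps
exactly the covers which use both original arcs or neither.

Start with the graph of \(W\). For a cell \(C\) add a hub. For each
\(S\subseteq C\) add a cycle of weight \(\phi_C(S)\) through the hub and
\(d\) new vertices, each with a loop of weight one. For each
\(v\in C\setminus S\), add a loop of weight one at \(v\) and couple it to
a separate arc of this cycle. A cover uses exactly one cycle at each hub.
If it is the cycle of \(S\), the added loops cover precisely the vertices
of \(C\setminus S\), and those of \(S\) must use arcs of \(W\). This
gives the stated permanent.

Replace the leaf \(C\) of the tree by a tree which adds vertices one at a
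time. Begin with \(C\) and its hub, and continue with the at most \(4d\)
vertices belonging to each \(S\) in turn. At the old nodes, only arcs of
\(W\) cross the cut. At a new node, all crossing arcs meet a set of at
most \(5d+1\) vertices, consisting of \(C\), its hub and the vertices
belonging to one \(S\). Each of the two ranks is at most \(5d+1\).
\end{proof}

In the applications of this lemma we call the indices in \(S\)
\emph{active}.

\subsubsection{Odd characteristic}

Fix \(\eps>0\). By the Cauchy--Schwarz inequality, there are at least
\(p^{2r}/(rp)\) pairs \(\alpha,\beta\in\{0,\ldots,p-1\}^r\) with equal
coordinate sums. Choose constants \(r,b\) such that this number is at
least \(2^b\) and \(2r/b\le(1+\eps)/\log_2p\). Apply
Lemma~\ref{lem:formula} to a network, round \(h\) up to a multiple of
\(b\), and form the wires.

Give each end of a wire the indices \((i,j,l)\), with \(1\le i,j\le r\)
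and \(1\le l<p\). In \(W\), put a one from an index of the first end to
an index of the second when their values of \(i\) agree. Put a one in the
opposite direction when their values of \(j\) agree. Matrices of this
kind occur in \cite[Proposition 3.9]{Anwar}. A wire adds \(2r\) to the
width of a cut separating its ends.

The type \((\alpha,\beta)\) of a set of indices at one end counts its
elements by \(i\) and by \(j\). Each of the pairs above is a type, since
there is a nonnegative integer matrix with these row and column sums. For
two sets of such types, one at each end, the principal permanent is zero
if the types differ. Otherwise it is \(\prod\alpha_i!\prod\beta_j!\),
which is nonzero in \(\F\). Represent the \(2^b\) values of the wire by
sets of distinct types.

The cell of a piece consists of the indices of the wire ends at that
piece, so it has size \(O(\log s)\). Let its function be the table of the
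piece on the representing sets, and zero on all other sets. Divide by the
product of factorials at the first end of each wire. By
Lemma~\ref{lem:gadget}, the value of the network is a permanent of order
\(s^{O(1)}\), with a tree of width at most
\[
 2r\cdot\frac{2h}b+O(\log s)\le\frac{(1+\eps)^2w}{\log_2p}+O(\log s).
\]
An algorithm with time \(c^kn^{O(1)}\) therefore gives
\(\gamma\le(1+\eps)^2\log_pc\). Letting \(\eps\to0\) proves
\(B\ge p^\gamma\).

\subsubsection{Characteristic zero}

Here one unit of rank can enforce a linear equation with large
coefficients. One further unit, shared by all the equations, balances
the rows against the columns. An equation \emph{crosses} a cut if it has
unknowns on both sides.

\begin{lemma}\label{lem:equations}
Suppose \(\operatorname{char}\F=0\). Consider linear equations in \(N\)
unknowns \(x_v\in\{0,1\}\), with integer coefficients and right sides of
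absolute value at most \(Q\). Suppose each unknown occurs in at most
three equations and has weights \(c_v(0),c_v(1)\in\F\). Suppose a tree on
the unknowns is given, each of whose cuts is crossed by at most \(K\)
equations. Then one can construct a matrix of order \(QN^{O(1)}\), and a
tree of width at most \(\max\{K+1,52\}\), such that the permanent is the
sum of \(\prod_vc_v(x_v)\) over the solutions.
\end{lemma}

\begin{proof}
Equations with fewer than two unknowns can be absorbed in the weights. By
taking direct sums, we may assume that the system is connected. Number
the unknowns so that each \(v>1\) shares an equation with an earlier one.
Write equation \(e\) as \(\sum_v\ell_{e,v}(x_v)=0\), with one summand for
each of its unknowns and \(|\ell_{e,v}|\le2Q\).

Form a directed graph whose vertices are the unknowns and the equations.
For the first unknown \(v\) of \(e\) take the arc \(e\to v\), and for
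each of its other unknowns take \(v\to e\). Every vertex has a directed
path to \(1\). For each arc \(v\to e\), send \(6Q\) units along a path to
\(1\) beginning with this arc. The resulting flow \(o\) is at least
\(6Q\) on every arc and is conserved at each equation. Its net outflow at
each \(v>1\) is at least \(6Q\).

For an assignment \(x\), give the arcs the flows
\[
 o(v\to e)+\ell_{e,v}(x_v),\qquad o(e\to v)-\ell_{e,v}(x_v).
\]
For \(v>1\), add an arc \(1\to v\) carrying the resulting net outflow at
\(v\). All these numbers are nonnegative, since \(v\) occurs in at most
three equations. The flow is conserved at each \(v>1\), and is conserved
at \(e\) exactly when that equation holds. Conservation at \(1\) follows
from conservation elsewhere. Thus the flow is a circulation if and only
if \(x\) is a solution. Say that \(v\) \emph{owns} its arcs to and from
equations, the arc \(1\to v\), the vertex \(v\), and the equations of
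which it is the first unknown. It owns at most eight objects, and the
flow on an arc depends only on the value of its owner.

Let \(T=O(QN)\) bound the flow into and out of every vertex, with
\(T\ge2\). Give every arc and every vertex a list of \(T\) indices. For
each vertex \(\nu\), put two blocks of ones in \(W\). One goes from the
indices of the arcs entering \(\nu\) to those of \(\nu\). The other goes
from the indices of \(\nu\) to those of the arcs leaving it. In the list
of an arc, require the active indices to be the initial segment whose
length is the flow. In the list of \(\nu\), allow an initial segment of
any length \(j\), with weight \(1/(j!)^2\). The two blocks at \(\nu\)
contribute \((j!)^2\) to the principal permanent if the inflow and the
outflow both equal \(j\). Otherwise the permanent is zero. Summing over
the lengths gives one for a circulation and zero for any other flow.

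These rules can be imposed by small cells. Concatenate the lists owned by
\(v\), and give each index its own cell. Pass two bits from each cell to
the next, namely \(x_v\) and the activity of the listed index. To pass a
bit, add one index to each of the two cells and join them in \(W\) by a
cycle of length two and weight one. Both are then active or neither is.
The functions of the cells enforce the rules above. They give the weight
\(1/i^2\) to the \(i\)th index of a vertex if it is active, and the first
cell supplies \(c_v(x_v)\). Each cell has at most five indices.

Replace the leaf \(v\) of the given tree by a tree adding its cells in
order. The indices of one list have equal rows and equal columns in
\(W\). So the new nodes have width at most \(2\cdot8+4\). At an old node,
only blocks involving more than one owner can cross the cut. These are
the blocks entering the equations and the block leaving the vertex \(1\).
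All columns of the block entering \(e\) have the same owner. It therefore
adds at most one to the width, and only if \(e\) crosses the cut. All
rows of the block leaving \(1\) have the same owner, so it adds at most
one. Lemma~\ref{lem:gadget} with \(d=5\) completes the proof.
\end{proof}

Fix \(k\ge52\) and \(\eps>0\), and write \(k-1=2m+\sigma\) with
\(\sigma\in\{0,1\}\). Then \(E(k)=\omega m+\sigma\). Apply
Lemma~\ref{lem:formula} to a network. Let \(h_0\) be the resulting value
of \(h\), and let \(d=O(\log s)\) bound the number of positions in a
gate.

First let \(\sigma=0\). Take \(b=\max\{d,\lceil h_0/m\rceil\}\) and
\(h=mb\). By inserting exchanges of positions, we may assume that every
gate touches at most two blocks. Give each piece an unknown for every bit
of the wires ending there. A position on which the gate does not act uses
the same unknown for input and output. A wire with bits \(x_i,x_i'\) at
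its ends gives the equation
\[
 \sum_i2^i(x_i-x_i')=0 .
\]
At the leaves and the root, weights force the bits to be zero. For a
gate, let \(a\) run through the integers whose binary digits are the
possible input and output bits at the positions on which it acts. Add
unknowns \(z_a\), whose weights are one at \(z_a=0\) and the
corresponding entry of the gate at \(z_a=1\). Require that
\(\sum z_a=1\), and that \(\sum az_a\) be the integer represented by the
unknowns for those bits.

The weighted sum over the solutions is the value of the formula. Each
unknown occurs in at most three equations. Expand every piece into a tree
adding its unknowns one at a time. A cut inside a piece, or around it, is
crossed by at most four wire equations and two further equations. Every
other cut is crossed by at most \(2m=k-1\) equations.

Now let \(\sigma=1\). Choose a constant \(j\) such that the tensor for
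multiplying matrices of order \(2^j\) has a decomposition
\[
 \sum_{\rho=0}^{R-1}U_1(\rho,a_1)U_2(\rho,a_2)U_3(\rho,a_3),
 \qquad a_1,a_2,a_3\in\{0,1\}^{2j},\qquad 2R\le2^{\theta j}.
\]
Put \(b=\lceil\theta jt\rceil\) and \(h=mb+jt\), where \(t\) is the least
integer for which \(h\ge h_0\) and \(b\ge d\). The \(2jt\le b\) extra
positions form one more block. It is treated as before, except at the
products. There it is subject to the \(t\)th tensor power of the
displayed tensor. We end its wires at three new pieces, one on each edge
at the product. The piece numbered \(i\) contains \(t\) copies of the
table \(U_i\). Each copy is represented by unknowns \(z_{\rho,a}\) and
two equations, as for a gate, and its unknowns are added consecutively to
the tree.

The three pieces select vectors
\(\rho,\rho',\rho''\in\{0,\ldots,R-1\}^t\), which must be equal. Following
Behrend \cite{Behrend}, we impose this by the single equation
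\begin{equation}\label{eq:behrend}
 \Phi(\rho)+\Phi(\rho')=2\Phi(\rho''),\qquad
 \Phi(\rho)=\sum_{l=0}^{t-1}\bigl((2R)^l\rho_l+(2R)^t\rho_l^2\bigr).
\end{equation}
It is linear in the unknowns \(z_{\rho,a}\), with coefficients
\(O(2^b)\). There are no carries in the lowest \(t\) digits in base
\(2R\). The equation therefore says that \(\rho+\rho'=2\rho''\) and
\(\|\rho\|^2+\|\rho'\|^2=2\|\rho''\|^2\), which means
\(\rho=\rho'=\rho''\). On the three edges at the product,
\eqref{eq:behrend} takes the place of the extra wire. Again every unknown
occurs in at most three equations, and every cut is crossed by at most
\(2m+1=k-1\).

In both cases there are \(s^{O(1)}\) unknowns, the coefficients are at
most \(2^bs^{O(1)}\), and
\[
 b\le\frac{h_0}{m+\sigma/\theta}+O(\log s)
  \le\frac{(1+\eps)w}{2(m+\sigma/\theta)}+O(\log s).
\]
By Lemma~\ref{lem:equations}, the value of the network is a permanent of
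order \(2^bs^{O(1)}\), with a tree of width at most \(k\). Both can be
written down in time \(4^bs^{O(1)}\). Suppose such permanents can be
computed in time \(O(n^c)\); here \(c\ge2\), since the input is read. The
network is then evaluated in time \(2^{cb}s^{O(1)}\), so
\((1+\eps)c\ge2\gamma(m+\sigma/\theta)\). Letting \(\eps\to0\) and
\(\theta\to\omega\) gives \(c\ge(2\gamma/\omega)E(k)\). \qed

\subsection{Proofs of Corollaries~\ref{cor:exact}
and~\ref{cor:structured}}

The statement in odd characteristic follows from \(B=p^\gamma\). In
characteristic zero, if \(\gamma<\omega/2\), then
\(\lim\kappa(k)/k<\lim E(k)/k\). If \(\gamma=\omega/2\),
Theorems~\ref{thm:zero} and~\ref{thm:optimal} give
\(E(k)\le\kappa(k)\le\max\{k,E(k)\}\) for \(k\ge52\). For \(\omega>2\) we
have \(E(k)\ge k\) when \(k\) is large, and for \(\omega=2\) we have
\(E(k)=k-1\). This proves Corollary~\ref{cor:exact}.

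For Corollary~\ref{cor:structured}(1), use the tree which adds the
indices in order. Its width is at most \(r_1+r_2\), and \(|U|=1\) in
\eqref{eq:mergecost} at every merge. For part (2), the proof of
\cite[Corollary 4.3]{Anwar} turns the tree decomposition into a tree on
the indices for which both cut ranks of \(A\) are at most \(t\). Apply
Theorem~\ref{thm:zero} with \(k=2t\). \qed

\begin{thebibliography}{99}

\bibitem{Anwar} M. F. Anwar, \emph{Closed formulas for the permanents of
structured matrices}, arXiv:2611.17812 (2026).

\bibitem{Barvinok} A. I. Barvinok, \emph{Two algorithmic results for the
traveling salesman problem}, Math. Oper. Res. \textbf{21} (1996), 65--84.

\bibitem{Behrend} F. A. Behrend, \emph{On sets of integers which contain
no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A.
\textbf{32} (1946), 331--332.

\bibitem{BFG} S. Bravyi, D. Fattal and D. Gottesman, \emph{GHZ extraction
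yield for multipartite stabilizer states}, J. Math. Phys. \textbf{47}
(2006), 062106.

\bibitem{Burgisser} P. B\"urgisser, \emph{Completeness and Reduction in
Algebraic Complexity Theory}, Springer, 2000.

\bibitem{BCS} P. B\"urgisser, M. Clausen and M. A. Shokrollahi,
\emph{Algebraic Complexity Theory}, Springer, 1997.

\bibitem{Claude} Claude (Anthropic), \emph{A \(2^{o(n)}\) time algorithm
for 3-SAT}, preprint, October 2026.

\bibitem{CGHLLP} A. de Colnet, F. Geerts, R. Hai, A. Laarman, J. H. Lee
and G. A. P\'erez, \emph{Quadratic sums-of-powers for fixed-parameter
tractable quantum-circuit simulation}, arXiv:2605.29944 (2026).

\bibitem{CM} R. Curticapean and D. Marx, \emph{Tight conditional lower
bounds for counting perfect matchings on graphs of bounded treewidth,
cliquewidth, and genus}, Proc. SODA 2016, 1650--1669.

\bibitem{Dorn} F. Dorn, \emph{Dynamic programming and fast matrix
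multiplication}, Proc. ESA 2006, Lecture Notes in Comput. Sci.
\textbf{4168}, 280--291.

\bibitem{FL} U. Flarup and L. Lyaudet, \emph{On the expressive power of
permanents and perfect matchings of matrices of bounded
pathwidth/cliquewidth}, arXiv:0801.3408 (2008).

\bibitem{GG} J. von zur Gathen and J. Gerhard, \emph{Modern Computer
Algebra}, 3rd ed., Cambridge University Press, 2013.

\bibitem{KO} T. Korhonen and S. Oum, \emph{Branch-width of connectivity
functions is fixed-parameter tractable}, arXiv:2601.04756 (2026).

\bibitem{KK} F. Kuyanov and A. Kissinger, \emph{Efficient classical
simulation of low-rank-width quantum circuits using ZX-calculus},
arXiv:2603.06764 (2026).

\bibitem{Lampis} M. Lampis, \emph{The primal pathwidth SETH},
arXiv:2403.07239 (2024).

\bibitem{OpenAIomega} OpenAI, \emph{An upper bound of 9/4 for the matrix
multiplication exponent}, preprint, October 2026,
\url{https://github.com/openai/math}.

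\bibitem{OpenAIETH} OpenAI, \emph{The exponential time hypothesis is
false}, preprint, October 2026, \url{https://github.com/openai/math}.

\bibitem{Strassen} V. Strassen, \emph{Relative bilinear complexity and
matrix multiplication}, J. Reine Angew. Math. \textbf{375/376} (1987),
406--443.

\bibitem{Valiant} L. G. Valiant, \emph{The complexity of computing the
permanent}, Theoret. Comput. Sci. \textbf{8} (1979), 189--201.

\end{thebibliography}

\end{document}
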